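\documentclass[11pt]{article}

\usepackage[margin=1in,a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ff}{\mathfrak{f}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{A short proof of the convergence of discrete fractional Gaussian fields on the Sierpinski gasket}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Baudoin and Chen that the discrete fractional Gaussian fields on the Sierpinski gasket graphs converge to the Dirichlet fractional Gaussian field on the gasket. The proof rests on one elementary inequality and also yields the optimal range of negative Sobolev spaces.
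\end{abstract}

\tableofcontents

\section{Introduction}

Let $K$ denote the Sierpinski gasket, $\mu$ its normalized Hausdorff measure and $\Delta$ its Dirichlet Laplacian, and set $d_h=\frac{\ln 3}{\ln 2}$, $d_w=\frac{\ln 5}{\ln 2}$. For $s\ge 0$, the fractional Gaussian field (FGF) on $K$ is the random distribution $X_s=(-\Delta)^{-s}W$, where $W$ is a white noise. The same formula on the $m$-th approximating graph defines a discrete field $X_s^m$. Baudoin and Chen \cite[Theorems 4.5 and 4.7]{BC} proved that, for every $s\ge0$, the discrete fields converge to $X_s$ in two senses:

\begin{itemize}
\item $X_s^m$, viewed as a combination of point masses, converges in law in the space of distributions $\mathcal S'(K)$;
\item its piecewise constant extension $\bar X_s^m$ converges in law in the Sobolev space $H^{-\alpha}(K)$ for every $\alpha>2d_h/d_w$.
\end{itemize}

Our first goal is a short proof of both statements. Let $\pi_m$ send a point of $K$ to the nearest vertex of the $m$-th graph, and let $\E$ be the Dirichlet form. The only estimate on the gasket that we need is
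\begin{equation}\label{intro}
\|f\circ\pi_m-f\|^2_{L^2(K,\mu)}\le C\,5^{-m}\,\E(f,f),
\end{equation}
which is obtained by summing a geometric series. It says that the sampling operator $A_mf=f\circ\pi_m$ is close to the inclusion $A$ of the energy space into $L^2(K,\mu)$. The point is that $A_mA_m^*$ and $AA^*$ are exactly the discrete and the continuous Green operators. Thus \eqref{intro} gives both the norm convergence of these operators and the required bounds on their eigenvalues. When all the fields are built from one white noise, $\mathbb E\|\bar X_s^m-X_s\|^2_{H^{-\alpha}}$ is an explicit series. It tends to zero by dominated convergence, already for $\alpha>d_h/d_w$.

Our second goal is to find the exact range of exponents. With one more computation we show that, for $\alpha\ge0$, convergence in $H^{-\alpha}(K)$ holds if and only if $\alpha>\frac{d_h}{d_w}-2s$. In this range it holds almost surely, and at a geometric rate in mean square.

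\medskip

The proof in \cite{BC}, which is the only earlier one that we know of, adapts the scheme of Cipriani and van Ginkel \cite{CvG}. It obtains the convergence of covariances from the Trotter--Kurtz theorem and a semigroup formula for fractional powers, and then applies L\'evy's continuity theorem on nuclear spaces. The Sobolev statement requires in addition a tightness argument, a heat kernel bound, Weyl's asymptotics and a H\"older estimate for the Green function. None of these enters our convergence proof. Beyond basic Hilbert space theory, we take for granted only the construction of the Dirichlet form. The H\"older regularity of $X_s$, which is also studied in \cite{BC}, is not considered here.

The individual ideas have precedents. Inequality \eqref{intro} is a piecewise constant version of the spline estimate of Gibbons, Raj and Strichartz \cite[Theorem 3.4]{GRS}. Post and Simmer \cite{PS} use estimates of this kind to prove norm resolvent convergence of graph Laplacians on p.c.f.\ fractals, within the theory of quasi-unitary equivalence. Our factorization of the Green operators replaces that theory, and reflects the classical fact that the discrete Green function is the restriction of the continuous one \cite{Kigami}. Counting eigenvalues by min-max on cells goes back to Kigami and Lapidus \cite{KL}. Comparing a field with its discretizations on a common probability space is standard for finite elements \cite{CK}, and has been done for graphs on manifolds \cite{SY} and for discrete tori \cite{DHKS}. On Euclidean lattices, scaling limits in essentially optimal spaces are due to De Nitti and Schweiger \cite{DS}. On the gasket, Alonso Ruiz and Kopfer \cite{AK} prove convergence for spectral truncations of the log-correlated field, which are different from the graph fields.

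\medskip

Section 2 fixes the notation and recalls the definitions of the fields. Section 3 contains two lemmas and the proof of the convergence theorem, Theorem \ref{main}. The optimal range is treated last, in Section \ref{sec:optimal}, and is not needed for Theorem \ref{main}.

\section{Laplacians and FGFs on the gasket and on its graphs}

We use the normalizations of \cite{BC}. The inner product and norm of $L^2=L^2(K,\mu)$ are written $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$; the latter symbol also denotes operator norms. Constants $C$ may change from line to line, and may depend on fixed exponents, but not on the level of the graph.

\subsection{Graphs and Voronoi cells}

Let $V_0=\{p_1,p_2,p_3\}$ be the corners of an equilateral triangle of side $1$, and let $\ff_i(z)=(z+p_i)/2$. The gasket is the non-empty compact set satisfying $K=\bigcup_i\ff_i(K)$. For a word $w\in\{1,2,3\}^m$, put $\ff_w=\ff_{w_1}\circ\cdots\circ\ff_{w_m}$. The $m$-cell $K_w=\ff_w(K)$ has corners $\ff_w(V_0)$ and measure $\mu(K_w)=3^{-m}$. The vertex set $V_m$ of the graph $G_m$ consists of the corners of all $m$-cells, and $p\sim q$ when $p,q$ are distinct corners of one $m$-cell. Set
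\[
a_m=\frac{3^{m+1}}2,\qquad \mu_m=\frac1{a_m}\sum_{p\in V_m}\delta_p,\qquad N_m=\#(V_m\setminus V_0)=\frac{3^{m+1}-3}{2},
\]
and let $\ell_0(V_m)$ be the space of real functions on $V_m$ that vanish on $V_0$.

For $x\in K$, let $\pi_m(x)$ be a point of $V_m$ nearest to $x$. The Voronoi cell $C_p^m$ is the set of points of $K$ for which $p\in V_m$ is a nearest vertex. Distinct points of $V_m$ are at least $2^{-m}$ apart. For $|w|=m$, all but two points of $K_{wi}$ are at distance less than $2^{-m-1}$ from $\ff_w(p_i)$. Hence, outside a finite set, the nearest vertex is unique and $\pi_m=\ff_w(p_i)$ on $K_{wi}$. Each $p\in V_m\setminus V_0$ is a corner of exactly two $m$-cells, so $\mu(C_p^m)=2\cdot3^{-m-1}=1/a_m$. Therefore
\begin{equation}\label{isometry}
\langle u\circ\pi_m,v\circ\pi_m\rangle=\int uv\,d\mu_m,\qquad u,v\in\ell_0(V_m).
\end{equation}

\subsection{Dirichlet Laplacians and Sobolev spaces}

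The discrete Laplacian, at $p\in V_m\setminus V_0$, and the discrete energy are
\[
\Delta_mu(p)=5^m\sum_{q\sim p}(u(q)-u(p)),\qquad
\E_m(u,v)=\frac23\Big(\frac53\Big)^m\sum_{p\sim q}(u(p)-u(q))(v(p)-v(q)),
\]
where each edge is counted once in the second sum. Summation by parts gives $\E_m(u,v)=-\int v\,\Delta_mu\,d\mu_m$ on $\ell_0(V_m)$. Let $(\Phi_i^m)_{1\le i\le N_m}$ be a $\mu_m$-orthonormal basis of $\ell_0(V_m)$ with $-\Delta_m\Phi_i^m=\lambda_i^m\Phi_i^m$ on $V_m\setminus V_0$. The eigenvalues $\lambda_i^m$ are positive. We abbreviate $\E_m(u,u)$ to $\E_m(u)$, and likewise for $\E$ below.

The construction of the Dirichlet form on $K$ consists of the following two facts; see \cite[Chapter 1]{Strichartz} or \cite[Chapters 2 and 3]{Kigami}.

\begin{itemize}
\item For $f\in C(K)$, the sequence $\E_m(f)$ is non-decreasing; its limit is denoted by $\E(f)$. The space $\F_0=\{f\in C(K):\E(f)<\infty,\ f|_{V_0}=0\}$ is a Hilbert space for the inner product $\E$, and it is dense in $L^2$.
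\item Every $u\in\ell_0(V_m)$ has an extension $h\in\F_0$ with $\E(h)=\E_m(u)$, called its harmonic extension.
\end{itemize}
The form $\E-\E_m$ is non-negative on $\F_0$ and vanishes at $h$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{harmonic}
\E(h,f)=\E_m(u,f),\qquad f\in\F_0.
\end{equation}
Since the edges of $G_{m+k}$ are partitioned among the $m$-cells, we also have
\begin{equation}\label{scaling}
\sum_{|w|=m}\E(f\circ\ff_w)=\Big(\frac35\Big)^m\E(f).
\end{equation}

The Dirichlet Laplacian is the generator of $(\E,\F_0)$: for $g\in L^2$, the equation $-\Delta u=g$ means that $u\in\F_0$ and $\E(u,f)=\langle g,f\rangle$ for all $f\in\F_0$. The inclusion $\F_0\subset L^2$ is compact; this is classical, and also follows from Lemma \ref{sampling} below. So $L^2$ has an orthonormal basis $(\Phi_j)_{j\ge1}$ with $-\Delta\Phi_j=\lambda_j\Phi_j$ and $0<\lambda_1\le\lambda_2\le\cdots$.

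For $\alpha\ge0$, the Sobolev space $H^\alpha=H^\alpha(K)\subset L^2$ and its dual $H^{-\alpha}$ have the norms
\[
\|f\|_{H^\alpha}^2=\sum_j\lambda_j^\alpha\langle f,\Phi_j\rangle^2,\qquad
\|\psi\|_{H^{-\alpha}}^2=\sum_j\lambda_j^{-\alpha}\psi(\Phi_j)^2.
\]
In particular $H^1=\F_0$ and $\|f\|^2_{H^1}=\E(f)$. The space of test functions is $\mathcal S(K)=\bigcap_{\alpha\ge0}H^\alpha$, with the topology given by these norms. (It is described in \cite{BC}, equivalently, by the rapid decay of the coefficients $\langle f,\Phi_j\rangle$.) Each $H^{-\alpha}$ embeds continuously in the dual $\mathcal S'(K)$, for the weak as well as the strong topology of $\mathcal S'(K)$.

\subsection{The fields}

\begin{defn}[FGF]
For $s\ge0$, the field $X_s$ is a centered Gaussian random element of $\mathcal S'(K)$ with $\mathbb E(X_s(f)X_s(g))=\langle(-\Delta)^{-s}f,(-\Delta)^{-s}g\rangle$ for $f,g\in\mathcal S(K)$.
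\end{defn}

\begin{defn}[Discrete FGF]
For $s\ge0$, the field $(X_s^m(p))_{p\in V_m}$ is a centered Gaussian vector with covariance $\sum_i(\lambda_i^m)^{-2s}\Phi_i^m(p)\Phi_i^m(q)$. It acts on $f\in\F_0$ in two ways:
\[
X_s^m(f)=\frac1{a_m}\sum_{p\in V_m}X_s^m(p)f(p),\qquad
\bar X_s^m(f)=\frac1{a_m}\sum_{p\in V_m}\frac{X_s^m(p)}{\mu(C_p^m)}\int_{C_p^m}f\,d\mu.
\]
\end{defn}

Since $X_s^m$ vanishes on $V_0$ and $\mu(C_p^m)=1/a_m$ for the other vertices, these formulas read
\begin{equation}\label{pairings}
X_s^m(f)=\langle X_s^m\circ\pi_m,f\circ\pi_m\rangle,\qquad \bar X_s^m(f)=\langle X_s^m\circ\pi_m,f\rangle.
\end{equation}
Thus $\bar X_s^m$ is the step function $X_s^m\circ\pi_m\in L^2$.

\section{Convergence of the discrete fields}

\subsection{Two preliminary lemmas}

The first lemma uses the usual chaining argument for functions of finite energy \cite[Chapter 1]{Strichartz}.

\begin{lem}\label{sampling}
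For all $m\ge0$ and $f\in\F_0$, one has $\|f\circ\pi_m-f\|^2\le C\,5^{-m}\E(f)$.
\end{lem}

\begin{proof}
Let $g\in C(K)$, $x\in K$ and $p\in V_0$. Choose $i_1,i_2,\dots$ so that $x\in K_{i_1\cdots i_k}$ for every $k$, and set $x_0=p$, $x_k=\ff_{i_1\cdots i_k}(p)$. Then $x_k\to x$, and $x_{k-1},x_k$ are equal or adjacent in $G_k$. Hence
\[
|g(x)-g(p)|\le\sum_{k\ge1}|g(x_k)-g(x_{k-1})|\le\sum_{k\ge1}\Big(\frac32\Big(\frac35\Big)^k\E_k(g)\Big)^{1/2}\le C\,\E(g)^{1/2}.
\]
Apply this to $g=f\circ\ff_w$ with $|w|=m$. Almost every point of $K_w$ is sent by $\pi_m$ to a corner of $K_w$, so by \eqref{scaling}
\[
\|f\circ\pi_m-f\|^2\le C\sum_{|w|=m}3^{-m}\E(f\circ\ff_w)=C\,5^{-m}\E(f).\qedhere
\]
\end{proof}

By \eqref{isometry}, the functions $e_i^m=\Phi_i^m\circ\pi_m$ are orthonormal in $L^2$. For $s\ge0$ we define operators on $L^2$ by
\[
T_m^sg=\sum_{i=1}^{N_m}(\lambda_i^m)^{-s}\langle g,e_i^m\rangle e_i^m,\qquad T^s=(-\Delta)^{-s}.
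\]
For $s>0$ these are the powers of the Green operators $T_m=T_m^1$ and $T=T^1$. The operator $T_m^0$ is the orthogonal projection onto the span of the $e_i^m$.

\begin{lem}\label{green}
One has $\|T_m-T\|\le C\,5^{-m/2}$. Moreover, for every $\gamma>d_h/d_w$,
\begin{equation}\label{trace}
\sum_j\lambda_j^{-\gamma}<\infty,\qquad \sup_m\sum_i(\lambda_i^m)^{-\gamma}<\infty.
\end{equation}
\end{lem}

\begin{proof}
Define $A,A_m:(\F_0,\E)\to L^2$ by $Af=f$ and $A_mf=f\circ\pi_m$. Lemma \ref{sampling} says that $\|A_m-A\|\le C5^{-m/2}$. Since $A_0=0$, these operators are bounded uniformly in $m$. We claim that
\begin{equation}\label{factor}
AA^*=T,\qquad A_mA_m^*=T_m.
\end{equation}
The first identity is the definition of $\Delta$, because $\E(A^*g,f)=\langle g,f\rangle$ for all $f\in\F_0$. For the second, let $h_i$ be the harmonic extension of $\Phi_i^m$, so that $A_mh_i=e_i^m$. By \eqref{harmonic} and \eqref{isometry},
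\[
\E(h_i,f)=\E_m(\Phi_i^m,f)=\lambda_i^m\int\Phi_i^mf\,d\mu_m=\lambda_i^m\langle e_i^m,A_mf\rangle,\qquad f\in\F_0.
\]
Thus $A_m^*e_i^m=h_i/\lambda_i^m$, and $A_mA_m^*e_i^m=T_me_i^m$. The $e_i^m$ span the range of $A_m$, so both $A_mA_m^*$ and $T_m$ vanish on their orthogonal complement. This proves \eqref{factor}, and therefore
\[
\|T_m-T\|\le(\|A_m\|+\|A\|)\,\|A_m-A\|\le C\,5^{-m/2}.
\]

Now write $A_\infty=A$ and $T_\infty=T$. Let $n<m\le\infty$, and let $g$ be orthogonal to the range of $A_n$, which has dimension $N_n$. Then $A_n^*g=0$, so
\[
\langle T_mg,g\rangle=\E\big((A_m^*-A_n^*)g\big)\le C\,5^{-n}\|g\|^2.
\]
By the min-max principle, $T_m$ has at most $N_n$ eigenvalues larger than $C5^{-n}$. The same is true for $n\ge m$, because $T_m$ has rank $N_m\le N_n$. As $N_0=0$, the sums in \eqref{trace} are at most $\sum_{n\ge0}N_{n+1}(C5^{-n})^\gamma$. This series converges when $5^\gamma>3$, that is, when $\gamma>d_h/d_w$.
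\end{proof}

\subsection{Convergence in Sobolev spaces and in \texorpdfstring{$\mathcal S'(K)$}{S'(K)}}

Let $W$ be a white noise, that is, a centered Gaussian family $(W(g))_{g\in L^2}$ with $\mathbb E(W(f)W(g))=\langle f,g\rangle$. From now on we realize all the fields on its probability space by setting
\begin{equation}\label{coupling}
X_s^m=\sum_{i=1}^{N_m}(\lambda_i^m)^{-s}W(e_i^m)\,\Phi_i^m,\qquad X_s=\sum_{j\ge1}\lambda_j^{-s}W(\Phi_j)\,\Phi_j.
\end{equation}
The first sum has the law of the discrete FGF, since the $W(e_i^m)$ are independent standard Gaussians. The terms of the second sum are orthogonal in $H^{-\alpha}$, and the expectations of their squared norms are $\lambda_j^{-\alpha-2s}$. By \eqref{trace}, it converges a.s.\ in $H^{-\alpha}$ whenever $\alpha\ge0$ and $\alpha+2s>d_h/d_w$. For $f\in H^\alpha$, using \eqref{pairings}, we have a.s.
\begin{equation}\label{noise}
\bar X_s^m(f)=W(T_m^sf),\qquad X_s(f)=W(T^sf).
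\end{equation}
In particular $X_s$ has the covariance of the FGF, which proves the existence of that field.

The following theorem contains both convergence statements of \cite{BC}.

\begin{thm}\label{main}
Let $s\ge0$ and $\alpha>d_h/d_w$. For the fields \eqref{coupling}, as $m\to\infty$,
\[
\mathbb E\|\bar X_s^m-X_s\|^2_{H^{-\alpha}}\longrightarrow0
\qquad\text{and}\qquad
\mathbb E\|X_s^m-X_s\|^2_{H^{-1}}\longrightarrow0.
\]
Consequently $\bar X_s^m\to X_s$ in law in the strong topology of $H^{-\alpha}(K)$, and $X_s^m\to X_s$ in law in $\mathcal S'(K)$.
\end{thm}

\begin{proof}
By \eqref{noise},
\begin{equation}\label{error}
\mathbb E\|\bar X_s^m-X_s\|^2_{H^{-\alpha}}=\sum_j\lambda_j^{-\alpha}\,\|(T_m^s-T^s)\Phi_j\|^2.
\end{equation}
By Lemma \ref{green}, the operators $T_m^s$ are uniformly bounded and $\sum_j\lambda_j^{-\alpha}<\infty$. By dominated convergence, it is enough to see that each term of \eqref{error} tends to zero. If $s>0$, the function $t\mapsto t^s$ is a uniform limit of polynomials on an interval $[0,C]$ containing the spectra of $T$ and of all the $T_m$. So $\|T_m-T\|\to0$ implies $\|T_m^s-T^s\|\to0$. If $s=0$, then $T_m^0$ is the orthogonal projection onto a space containing $\Phi_j\circ\pi_m$. So $\|T_m^0\Phi_j-\Phi_j\|\le\|\Phi_j\circ\pi_m-\Phi_j\|\to0$ by Lemma \ref{sampling}. This proves the first limit.

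Next, \eqref{pairings} and Lemma \ref{sampling} give, for every $f\in H^1$,
\[
|X_s^m(f)-\bar X_s^m(f)|=|\langle X_s^m\circ\pi_m,f\circ\pi_m-f\rangle|\le C\,5^{-m/2}\,\|X_s^m\circ\pi_m\|\,\|f\|_{H^1}.
\]
Since $\mathbb E\|X_s^m\circ\pi_m\|^2=\sum_i(\lambda_i^m)^{-2s}\le N_m\|T_m\|^{2s}\le C3^m$, we obtain
\begin{equation}\label{twolifts}
\mathbb E\|X_s^m-\bar X_s^m\|^2_{H^{-1}}\le C\,(3/5)^m.
\end{equation}
As $1>d_h/d_w$, the second limit follows from the first. Finally, convergence in mean square implies convergence in law, and $H^{-1}$ embeds continuously in $\mathcal S'(K)$.
\end{proof}

\subsection{The optimal range of Sobolev exponents}\label{sec:optimal}

A closer look at \eqref{error} gives a larger range and a rate. We use the doubly stochastic matrix of squared inner products between two eigenbases, a device of Hoffman and Wielandt \cite{HW}. For general estimates on differences of fractional powers, see \cite{BKS}.

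\begin{thm}\label{optimal}
Let $s\ge0$, $\alpha\ge0$ and $0<\theta\le2$ satisfy $\theta<\alpha+2s-\frac{d_h}{d_w}$. For the fields \eqref{coupling},
\[
\mathbb E\|\bar X_s^m-X_s\|^2_{H^{-\alpha}}\le C\,5^{-m\theta/2}.
\]
In particular, $\bar X_s^m\to X_s$ a.s.\ in $H^{-\alpha}(K)$ whenever $\alpha\ge0$ and $\alpha>\frac{d_h}{d_w}-2s$, and $X_s^m\to X_s$ a.s.\ in $H^{-1}(K)$.
\end{thm}

\begin{proof}
Set $\gamma=\alpha+2s-\theta>d_h/d_w$. Fix $m$ and complete the $e_i^m$ to an orthonormal basis $(e_i)_{i\ge1}$ of $L^2$. Put $\sigma_i=1/\lambda_i^m$ for $i\le N_m$, $\sigma_i=0$ for $i>N_m$, and $\tau_j=1/\lambda_j$. With the convention $0^0=0$, we have $T_m^se_i=\sigma_i^se_i$ for all $s\ge0$.

The matrix $c_{ij}=\langle e_i,\Phi_j\rangle^2$ has row and column sums equal to $1$, and
\[
\sum_jc_{ij}(\sigma_i-\tau_j)^2=\|(T_m-T)e_i\|^2,\qquad \sum_ic_{ij}(\sigma_i-\tau_j)^2=\|(T_m-T)\Phi_j\|^2.
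\]
By Jensen's inequality, every row sum and every column sum of the matrix $c_{ij}|\sigma_i-\tau_j|^\theta$ is therefore at most $\|T_m-T\|^\theta$.

For $\sigma\ge0$ and $\tau>0$, let $M=\max(\sigma,\tau)$ and $t=\min(\sigma,\tau)/M$. Bernoulli's inequality gives $0\le1-t^s\le1-t^{1+s}\le(1+s)(1-t)$. Since $\alpha\ge0$ and $\theta\le2$,
\[
\tau^\alpha(\sigma^s-\tau^s)^2\le(1+s)^2M^{\alpha+2s}(1-t)^\theta\le(1+s)^2(\sigma^\gamma+\tau^\gamma)|\sigma-\tau|^\theta.
\]
The identity \eqref{error}, which is valid for $\alpha+2s>d_h/d_w$, now yields
\[
\mathbb E\|\bar X_s^m-X_s\|^2_{H^{-\alpha}}=\sum_{i,j}c_{ij}\tau_j^\alpha(\sigma_i^s-\tau_j^s)^2
\le(1+s)^2\,\|T_m-T\|^\theta\Big(\sum_i\sigma_i^\gamma+\sum_j\tau_j^\gamma\Big).
\]
By Lemma \ref{green}, this is at most $C5^{-m\theta/2}$. This bound and \eqref{twolifts} are summable in $m$, which gives the almost sure statements.
\end{proof}

\begin{remark}
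The condition $\alpha>\frac{d_h}{d_w}-2s$ is the one under which $X_s$ is shown to lie in $H^{-\alpha}$ in \cite[Proposition 3.2]{BC}, and it cannot be weakened. Indeed, Fukushima and Shima \cite{FS} proved that $\#\{j:\lambda_j\le t\}\ge c\,t^{d_h/d_w}$ for some $c>0$ and all large $t$. If $\alpha+2s\le d_h/d_w$, it follows that $\sum_j\lambda_j^{-\alpha-2s}=\infty$, and so
\[
\mathbb E\exp\Big(-\sum_j\lambda_j^{-\alpha}X_s(\Phi_j)^2\Big)=\prod_j\big(1+2\lambda_j^{-\alpha-2s}\big)^{-1/2}=0.
\]
Thus a.s.\ $X_s\notin H^{-\alpha}(K)$. We do not claim that the rate in Theorem \ref{optimal} is optimal.
\end{remark}

\end{document}
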